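\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\B}{\mathbb B}
\newcommand{\D}{\mathbb D}
\newcommand{\A}{\mathbb A}
\newcommand{\F}{\mathbb F}
\newcommand{\cc}{\mathfrak c}
\newcommand{\cS}{\mathcal S}
\newcommand{\cV}{\mathcal V}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\bv}[1]{[\![#1]\!]}
\newcommand{\restr}{{\upharpoonright}}

\begin{document}
\title{Large localizations of finitely generated groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A localization of a group $H$ is a homomorphism $H\to G$ which induces a
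bijection $\Hom(G,G)\to\Hom(H,G)$. G\"obel, Rodr\'{\i}guez and Shelah considered
the problem of bounding the size of $G$ for a fixed group $H$. It is known that
there is no bound when $H$ is infinite cyclic or a non-abelian finite simple
group.

We prove in ZFC that every infinite finitely generated group has arbitrarily
large localizations, and so does every countable non-abelian simple group.
Consequently, a connected space whose fundamental group is infinite and finitely
generated has a proper class of distinct homotopical localizations.
\end{abstract}

\setcounter{section}{-1}

\section{Introduction}

The theory of group localizations asks how much control a group $H$ has over its
images under idempotent functors. These images are the targets of the
homomorphisms $\eta:H\to G$ for which
$$
\eta^*:\Hom(G,G)\longrightarrow\Hom(H,G)
$$
is bijective; see \cite{Cas}. Such an $\eta$, or the group $G$ itself, is called
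a {\it localization} of $H$. Commutativity passes from $H$ to $G$, and so does
nilpotency of class at most two \cite{Lib1}. Nilpotency in general does not, by a
recent example of Ivanov and Kadantsev \cite{IK}.

This paper concerns size. G\"obel, Rodr\'{\i}guez and Shelah \cite{GRS} state the
problem of finding, for a given $H$, an upper bound on $|G|$. Localizations of a
finite abelian group are quotients of it, and Libman \cite{Lib1} proved that
$|G|\le|H|^{\aleph_0}$ for torsion abelian $H$. On the other hand, the
localizations of $\Z$ are the $E$-rings, which can be arbitrarily large by a
theorem of Dugas, Mader and Vinsonhaler \cite{DMV}. Other torsion-free abelian
groups are studied in \cite{Dug}.

After Libman \cite{Lib2} found an infinite localization of an alternating group,
Dror Farjoun asked whether there is a bound in that case. It was shown in
\cite{GRS}, assuming GCH, that there is none for any non-abelian finite simple
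group. G\"obel and Shelah \cite{GS} removed GCH, and Prze\'zdziecki \cite{Prz}
gave a different construction for $M_{11}$. These constructions depend on a
precise knowledge of all homomorphisms from $H$ to the group being built.

We settle the problem for all infinite finitely generated groups, and for a wide
class of countable groups. The proofs are in ZFC. We write $\cc=2^{\aleph_0}$.

\bigskip\noindent
{\bf Main Theorem.} {\it Let $\lambda$ be an infinite cardinal with
$\lambda^{\cc}=\lambda$.
\begin{itemize}
\item[{\rm (a)}] Every infinite finitely generated group has a localization of
cardinality~$\lambda$.
\item[{\rm (b)}] Every countable group $H$ which contains an admissible subgroup
has an injective localization $H\to G$ with $|G|=\lambda$.
\end{itemize}}

\noindent
{\bf Definition 1.} A non-trivial group is {\it admissible} if it is perfect, is
the normal closure of a finite subset, and has no non-trivial finite quotient.

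\medskip
Every infinite simple group is admissible. The hypothesis on $\lambda$ holds for
$\lambda=2^\kappa$ whenever $\kappa\ge\cc$, so $\lambda$ can be arbitrarily
large. The abelian examples above show that neither ``infinite'' nor ``finitely
generated'' can be omitted from (a).

Part (a) covers, for example, all infinite finitely generated torsion groups and
all infinite discrete groups with property (T). Part (b) covers simple groups
with many commuting copies of themselves, such as Thompson's group $V$ and Hall's
universal group. One of the constructions used for (a) also applies to finite
groups, and we obtain the following.

\medskip\noindent
{\bf Corollary 2.} {\it If the localizations of a finitely generated group $H$
have bounded cardinality, then $H$ is finite and nilpotent.}

\medskip\noindent
{\bf Corollary 3.} {\it Every countable non-abelian simple group has injective
localizations of arbitrarily large cardinality.}

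\medskip
The consequence for homotopy theory is not limited to aspherical spaces.

\medskip\noindent
{\bf Corollary 4.} {\it Let $X$ be a connected CW-complex whose fundamental group
is infinite and finitely generated. Then the homotopical localizations of $X$
form a proper class of homotopy types.}

\medskip
We do not determine which finite nilpotent groups admit a bound, and we do not
treat uncountable groups $H$.

Several ingredients have earlier sources. Homomorphisms from Boolean powers to
slender abelian groups were studied by Eda \cite{Eda}. Our Boolean algebra is
built by a prediction argument in the style of Shelah's Black Box, for which see
the appendix of \cite{CG}. Nested systems of equations go back to Higman
\cite{Hig}; see also \cite{HH}. Rigid families of abelian subgroups are used to
control endomorphisms in \cite{GS}, and an $E$-ring is amalgamated along a cyclic
subgroup in \cite{Prz}. The closest precedent for Section~\ref{amalgam} is
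\cite{IK}. There a rigid group is glued to the commutator subgroup of a
particular finite $p$-group, whose endomorphisms either are bijective or kill
that subgroup.

\section{Proof of the corollaries}

A finite group which is not nilpotent has localizations of every cardinality
$\lambda=\lambda^\cc\ge\aleph_0$, by Propositions~\ref{critical-exists} and
\ref{critical-large}. Together with part (a) of the Main Theorem this gives
Corollary~2.

For infinite simple groups, Corollary~3 is a case of part (b). For finite ones it
is the theorem of \cite{GS}, and it also follows from Corollary~2. Indeed, if a
localization $\eta:H\to G$ is the trivial homomorphism, then the identity of $G$
and the trivial endomorphism agree on $\eta(H)$, so $G=1$. Thus every non-trivial
localization of a simple group is injective.

A map $X\to Y$ of pointed connected spaces is a homotopical localization if it
induces a weak equivalence ${\rm map}_*(Y,Y)\to{\rm map}_*(X,Y)$; see \cite{Dro}.
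For any connected CW-complex $X$, the space ${\rm map}_*(X,K(G,1))$ is weakly
equivalent to the discrete set $\Hom(\pi_1X,G)$. Hence each localization
$\pi_1X\to G$ gives a homotopical localization $X\to K(G,1)$. This proves
Corollary~4.

\section{Outline of the proof of the Main Theorem}

The cardinal $\lambda=\lambda^\cc$ is fixed from now on. We do not construct the
localization of $H$ directly. We construct a homomorphism $f$ and an $f$-local
group which forces the $f$-localization $L_fH$ to be large
(Lemma~\ref{reduction}).

The source of size is a Boolean algebra $\B$ of cardinality $\lambda$ with a
strong rigidity property, constructed in Appendix~\ref{appendix}.
Section~\ref{powers} shows that Boolean powers over $\B$ are local whenever a
slenderness condition holds. This condition involves only countable groups and
their countable powers. It gives large $E$-rings, and these handle the groups $H$
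which are {\it virtually indicable}, that is, which have a subgroup of finite
index mapping onto $\Z$.

In Section~\ref{nofinite} we find a subgroup satisfying the slenderness condition
in any countable group which contains an admissible group $P_0$. Either $P_0$
satisfies the condition, or a homomorphism witnesses its failure. In the second
case we prove that the image of the witness satisfies the condition. This gives
part (b), and it gives part (a) for groups with finite profinite completion.

For the remaining groups we use a finite quotient $Q$ of a special kind, called
critical. Section~\ref{critical} proves that one exists. The difficult case is
when all finite quotients of $H$ are nilpotent, and there we study the compact
semigroup of non-surjective endomorphisms of a pro-$p$ group.
Section~\ref{amalgam} builds a large local group around $Q$ by attaching
$E$-rings. The cases are assembled in Section~\ref{final}.

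\section{Preliminaries on local groups, slender groups and graphs}

We write $x^y=y^{-1}xy$ and $[x,y]=x^{-1}x^y$. Countable sets may be finite.

Let $f:P\to K$ be a homomorphism. A group $Y$ is {\it $f$-local} if
$f^*:\Hom(K,Y)\to\Hom(P,Y)$ is bijective. Every group $H$ has a universal
homomorphism $\eta:H\to L_fH$ to an $f$-local group, and the universal property
shows that $\eta$ is a localization; see \cite{Cas}.

\begin{lemma}\label{reduction}
Let $H$ and $P$ be countable, let $f:P\to K$ be a homomorphism with
$|K|\le\lambda$, and let $Y$ be $f$-local. Suppose that $\alpha:P\to H$ and
$\beta:H\to Y$ are homomorphisms, and that the extension $K\to Y$ of
$\beta\alpha$ has image of cardinality $\lambda$. Then $|L_fH|=\lambda$. If
$\beta$ is injective, so is $\eta:H\to L_fH$.
\end{lemma}

\begin{proof}
Write $\beta=\beta'\eta$. The map $\eta\alpha$ extends to $K\to L_fH$, and the
composite with $\beta'$ is the extension of $\beta\alpha$. This proves
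$|L_fH|\ge\lambda$ and the last assertion.

Since $\lambda^{\aleph_0}=\lambda$, a closing-off argument of length $\omega_1$
gives a subgroup $Z\le L_fH$ of size $\lambda$ which contains $\eta(H)$ and the
image of the extension of every homomorphism $P\to Z$. Then $Z$ is $f$-local. By
the universal property, the identity of $L_fH$ factors through $Z$. Hence
$Z=L_fH$.
\end{proof}

We use two classical results. The first is S\c{a}siada's theorem that countable
reduced torsion-free abelian groups are slender, in the following form; see
\cite[\S94]{Fuchs}.

\begin{lemma}\label{slender}
A homomorphism from $\Z^\omega$ to a countable reduced torsion-free abelian group
depends on only finitely many coordinates.
\end{lemma}

The second is due to Trofimov \cite{Tro}; see also \cite{Mol}.

\begin{lemma}\label{trofimov}
Let $S$ act vertex-transitively on a connected locally finite graph. Suppose that
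for each $s\in S$ the distances $d(v,sv)$ are bounded. Then there is an invariant
partition of the vertices into finite blocks on which $S$ induces a free abelian
group of permutations. In particular, $[S,S]$ has finite orbits.
\end{lemma}

We also use basic Bass--Serre theory \cite{Serre} and the conjugacy theorem for
free products \cite[Chapter~IV]{LS}. An automorphism of a tree is {\it elliptic}
if it fixes a vertex. If $g$, $h$ and $gh$ are elliptic, then $g$ and $h$ fix a
common vertex. Three subtrees which meet pairwise have a common vertex.

\section{Boolean powers}\label{powers}

\begin{definition}
Let $\B$ be a countably complete Boolean algebra. A map $\nu:\B\to\B$ is a {\it
support function} if the following hold.
\begin{itemize}
\item[(S1)] If $b\wedge b'=0$, then each of $\nu(b)$, $\nu(b')$, $\nu(b\vee b')$
lies below the join of the other two.
\item[(S2)] If $b_0\ge b_1\ge\cdots$ and $\bigwedge_n b_n=0$, then
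$\bigwedge_n\nu(b_n)=0$.
\end{itemize}
\end{definition}

We say that $c$ {\it decides} $b$ if $c\le b$ or $c\wedge b=0$. The next theorem
is proved in Appendix~\ref{appendix}.

\begin{theorem}\label{algebra}
There is a Boolean algebra $\B$ of cardinality $\lambda$ with these properties.
\begin{itemize}
\item[{\rm (B1)}] Every subset of size at most $\cc$ has a join.
\item[{\rm (B2)}] Given $c\neq0$ and at most $\cc$ elements of $\B$, some
non-zero $c'\le c$ decides all of them.
\item[{\rm (B3)}] Every support function satisfies $\nu(b)\le b$ for all
$b\in\B$.
\end{itemize}
\end{theorem}

Fix such a $\B$, and let $G$ be a countable group. An element $x$ of the {\it
Boolean power} $G^\B$ is a family $(\bv{x=g})_{g\in G}$ of pairwise disjoint
elements of $\B$ with join~$1$. We regard $x$ as a function which takes the value
$g$ on $\bv{x=g}$. Multiplication is pointwise:
$$
\bv{xy=g}=\bigvee_{hk=g}\bv{x=h}\wedge\bv{y=k}.
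$$
The constants form a copy of $G$. The {\it support} of $x$ is
$\|x\|=\neg\bv{x=1}$. We write $x\restr b$ for the element which equals $x$ on
$b$ and $1$ on $\neg b$. Elements of $G^\B$ can be defined piecewise on any
countable partition of $1$. If $G\ne1$, then $|G^\B|=\lambda$.

Now let $P$ be a countable group, and let $\Sigma$ be a submonoid of $\End(P)$
containing the trivial endomorphism. Call an element of $P^\omega$ or $P^\B$ {\it
basic} if all its values lie in one set
$\Sigma g=\{\sigma(g):\sigma\in\Sigma\}$. Let $P^\omega_\Sigma$ and
$P^\B_\Sigma$ be the subgroups generated by the basic elements. If $P\neq1$, then
$|P^\B_\Sigma|=\lambda$. For $g\in P$, let $g^{[k]}\in P^\omega_\Sigma$ be the
sequence which equals $1$ at the places $n<k$ and $g$ elsewhere.

\begin{proposition}\label{criterion}
Suppose that for every homomorphism $\psi:P^\omega_\Sigma\to G$ and every
$g\in P$ there is a $k$ with $\psi(g^{[k]})=1$. Then $G^\B$ is local with respect
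to the inclusion $P\to P^\B_\Sigma$.
\end{proposition}

\begin{proof}
A homomorphism $\varphi:P\to G^\B$ extends to all of $P^\B$: send $x$ to the
element which agrees with $\varphi(g)$ on $\bv{x=g}$, for each $g\in P$.

For uniqueness, let $\theta:P^\B_\Sigma\to G^\B$ be a homomorphism and let $x$ be
basic, with values in $\Sigma g$. We claim that
$\nu(b)=\|\theta(x\restr b)\|$ is a support function. Condition (S1) holds
because $x\restr(b\vee b')=(x\restr b)(x\restr b')$ for disjoint $b,b'$.

Let $b_n$ decrease with meet $0$. For each value $v$ of $x$ choose
$\sigma_v\in\Sigma$ with $\sigma_v(g)=v$. Define a homomorphism
$\iota:P^\omega_\Sigma\to P^\B_\Sigma$ by letting $\iota((p_n)_n)$ take the value
$\sigma_v(p_n)$ on $b_n\wedge\neg b_{n+1}\wedge\bv{x=v}$, and the value $1$ on
$\neg b_0$. Then $\iota(g^{[k]})=x\restr b_k$. Suppose that
$c=\bigwedge_k\nu(b_k)\ne0$. The image of $\theta\iota$ has at most $\cc$
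elements, so by (B2) they are all constant on some non-zero $c'\le c$. Taking the
value on $c'$ gives a homomorphism $P^\omega_\Sigma\to G$ which kills no
$g^{[k]}$. This contradiction proves (S2).

By (B3), $\theta(x\restr b)$ is supported in $b$ and $\theta(x\restr\neg b)$ is
supported in $\neg b$. Their product is $\theta(x)$, so
$\theta(x\restr b)=\theta(x)\restr b$. For $b=\bv{x=v}$ we have
$x\restr b=v\restr b$, and the constant $v$ is also basic. Hence
$\theta(x)\restr b=\theta(v)\restr b$. Thus $\theta$ is determined by its
restriction to $P$.
\end{proof}

For $m\ge1$, consider the commutative ring $\D_m=\Z[1/m]^\B$. Its additive group
is torsion-free and $m$-divisible, and has cardinality $\lambda$. If a prime $q$
does not divide $m$, then no non-zero element is divisible by all powers of $q$.

\begin{lemma}\label{ering}
$\D_m$ is an $E$-ring: every additive endomorphism is multiplication by the image
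of $1$.
\end{lemma}

\begin{proof}
Apply Proposition~\ref{criterion} with $P=G=\Z[1/m]$ and $\Sigma=\End(P)$. Its
hypothesis follows from Lemma~\ref{slender}, applied to $(g\Z)^\omega$. Here
$P^\B_\Sigma=\D_m$. So an endomorphism of $\D_m$ is determined on $\Z[1/m]$, and
hence by its value at $1$.
\end{proof}

\begin{proposition}\label{indicable}
Every countable virtually indicable group $H$ has a localization of cardinality
$\lambda$.
\end{proposition}

\begin{proof}
Choose a normal subgroup $H_1$ of finite index $m$ with a non-trivial
homomorphism to $\Z$, and put $Q=H/H_1$. The standard embedding of $H$ in
$H_1\wr Q$ gives
$$
\beta:H\longrightarrow\Z\wr Q\le Y=\D_m\wr Q .
$$
Some $h\in H_1$ is mapped to a non-trivial element of $\Z^Q$. Let
$f:\Z\to K=\Z/m\times\D_m$ send $1$ to $(1,1)$.

A homomorphism $K\to Y$ maps the $m$-divisible group $\D_m$ into the base group
$\D_m^Q$, on which $Y$ acts $\D_m$-linearly. By Lemma~\ref{ering}, such
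homomorphisms correspond to the commuting pairs $(t,v)$ with $t^m=1$ and $v$ in
the base group. Each $y\in Y$ equals $tv$ for exactly one such pair, since $v$
must be the unique $m$th root of $y^m$ in the base group. So $Y$ is $f$-local.
Apply Lemma~\ref{reduction} with $\alpha(1)=h$.
\end{proof}

\section{Groups without finite quotients}\label{nofinite}

Fix a countable admissible group $P_0$. A group is {\it $P_0$-generated} if it is
generated by homomorphic images of $P_0$. Such a group is perfect and has no
non-trivial finite quotient.

For a group $E$, let $\Sigma$ consist of the inner automorphisms and the trivial
endomorphism. Call a subset of $E$ {\it bounded} if it lies in a product of
finitely many sets $g^E\cup\{1\}$. Then $E^\omega_\Sigma$ is the group of
sequences with bounded range. Put
$$
E^\sharp=E^\omega_\Sigma\Big/\bigoplus_\omega E .
$$
We identify $E$ with the constants in $E^\sharp$. For $u\in E^\sharp$ we denote a
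representing sequence by $(u_n)$.

Each sequence in $\Sigma$ acts coordinatewise on $E^\omega_\Sigma$ and
$E^\sharp$, and both groups are generated by the images of $E$ under these
endomorphisms. Hence they are $P_0$-generated if $E$ is. A surjection
$E\to\bar E$ induces a surjection $E^\sharp\to\bar E^\sharp$, and $S\le E$
implies $S^\sharp\le E^\sharp$.

A {\it term} over $E$ in variables $z_1,\dots,z_r$ is a finite product of factors
$c$ and $c^{z_j}$, with $c\in E$. It defines a map $E^r\to E$ with bounded range.
Products and inverses of terms are terms. Substituting terms for the variables of
a term $f$ therefore gives a term, which we call a {\it refinement} of $f$.

\begin{lemma}\label{terms}
\begin{itemize}
\item[{\rm (a)}] If $E$ is perfect, every bounded set lies in the range of a
term.
\item[{\rm (b)}] Let $f$ be a term in $r$ variables, let
$N\trianglelefteq E^\sharp$, and let $v\in N^r$. For arbitrary $x_n\in E^r$, the
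sequences $(f(x_n))_n$ and $(f(x_nv_n))_n$ are congruent modulo $N$.
\end{itemize}
\end{lemma}

\begin{proof}
(a) If $g=\prod_i[p_i,q_i]$, then the range of
$\prod_i(p_i^{-1})^{z_i}p_i^{z_i'}$ contains $g^E\cup\{1\}$. Take products of
such terms in disjoint sets of variables.

(b) For each factor $c^{z_j}$ of $f$, the sequence $(c^{x_{n,j}})_n$ is bounded,
even if $(x_{n,j})_n$ is not. So it defines an element of $E^\sharp$, and
conjugation by $v_j\in N$ does not change this element modulo $N$.
\end{proof}

\begin{definition}
A group $E$ is {\it term-complete} if, whenever the maps
$w_k:E^{r_{k+1}}\to E^{r_k}$ $(k<\omega)$ are given by tuples of terms, there are
$x_k\in E^{r_k}$ with $x_k=w_k(x_{k+1})$ for all $k$.
\end{definition}

\begin{lemma}\label{complete}
Every group $P^\sharp$ is term-complete. Quotients and normal subgroups of
term-complete groups are term-complete.
\end{lemma}

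\begin{proof}
Represent the coefficients of $w_k$ by bounded sequences, and let $w_{k,n}$ be
the resulting tuple of terms over $P$ in coordinate $n$. Put $x_{k,n}=1$ for
$k\ge n$, and $x_{k,n}=w_{k,n}(x_{k+1,n})$ for $k<n$. For fixed $k$ the entries
of the $x_{k,n}$ form a bounded set, because they are products of a fixed number
of conjugates of elements from a bounded set. This gives a solution in
$P^\sharp$.

For a quotient, lift the coefficients. For a normal subgroup $S$, note that a
term with coefficients in $S$ takes all its values in $S$.
\end{proof}

\begin{lemma}\label{stuck}
Let $E$ be countable and term-complete, and let $M\trianglelefteq E$ with $E/M$
non-abelian. There are a term $f$, non-constant modulo $M$, and an element
$e\in E$, such that every refinement of $f$ which is non-constant modulo $M$
takes the value $e$.
\end{lemma}

\begin{proof}
Suppose not, and list $E$ as $e_0,e_1,\dots$. Start with $f_0=c^z$, where $c$ is
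not central modulo $M$. Choose successive refinements $f_{k+1}=f_k\circ w_k$,
non-constant modulo $M$, such that $f_{k+1}$ omits $e_k$. If $x_k=w_k(x_{k+1})$
for all $k$, then $f_0(x_0)=f_{k+1}(x_{k+1})\ne e_k$ for all $k$. This is
impossible.
\end{proof}

\begin{lemma}\label{cosets}
Let $T$ be a proper subgroup of a $P_0$-generated group $E$. Then some conjugacy
class of $E$ meets infinitely many cosets $aT$.
\end{lemma}

\begin{proof}
Choose an image of $P_0$ which is not contained in $T$, and let $S$ be its normal
closure. Then $S$ is $P_0$-generated, and it is generated by a union $C=C^{-1}$
of finitely many conjugacy classes of $E$. On the $S$-orbit of $T$ in $E/T$, join
$v$ to $cv$ for all $c\in C$. This gives a connected graph on which $S$ acts
vertex-transitively, and each element of $S$ has bounded displacement.

If $C$ meets only finitely many cosets, the graph is locally finite. Since $S$ is
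perfect, Lemma~\ref{trofimov} shows that the graph is finite. As $S$ has no
non-trivial finite quotient, we get $S\le T$, a contradiction.
\end{proof}

\begin{lemma}\label{constant}
Let $E\neq1$ be countable, $P_0$-generated and term-complete. If
$N\trianglelefteq E^\sharp$ has countable index, then $N\cap E\ne1$.
\end{lemma}

\begin{proof}
Take $f:E^r\to E$ and $e$ from Lemma~\ref{stuck}, with $M=1$. Choose a value
$d\ne e$ of $f$, and put $X=f^{-1}(d)$. Since $\emptyset\ne X\ne E^r$, the
stabilizer of $X$ under right multiplication is a proper subgroup of $E^r$. It
meets one of the factors in a proper subgroup $T$. We let $E$ act on $E^r$ by
right multiplication in that factor. By Lemma~\ref{cosets} there are conjugate
elements $a_0,a_1,\dots$ of $E$ with $a_i^{-1}a_j\notin T$ for $i\ne j$.

The group $E^\sharp/[N,E^\sharp]$ is a perfect central extension of a countable
group. It is generated by countably many commutators, so it is countable. Hence
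two of the sequences $(a_{\lfloor \rho n\rfloor})_n$, with $\rho>0$ real, are
congruent modulo $[N,E^\sharp]$. We obtain an element
$$
v=\prod_{l=1}^k[u_l,b_l],\qquad u_l\in N,\quad b_l\in E^\sharp,
$$
with $v_n\notin T$ for almost all $n$. (No inverses are needed in the product,
as $[u,b]^{-1}=[u^b,b^{-1}]$.) For these $n$ choose $x_n\in E^r$ such that
exactly one of $x_n$ and $x_nv_n$ lies in $X$.

By Lemma~\ref{terms}(a) there is a term $t$ whose range contains $1$ and all the
$b_{l,n}$. Using disjoint tuples of variables $z^{(l)}$, form the refinement
$$
f\Bigl(x_n\prod_{l=1}^k[u_{l,n},t(z^{(l)})]\Bigr).
$$
For almost all $n$ it takes both of the values $f(x_n)$ and $f(x_nv_n)$. So it
takes the value $d$ and is not constant, and therefore it also takes the value
$e$.

Thus $d=f(x_nv'_n)$ and $e=f(x_nv''_n)$ for almost all $n$, where $v'$ and $v''$
have the form $\prod_l[u_l,b_l']$ with sequences $b_l'$ in the range of $t$.
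These sequences are bounded, so $v',v''\in N$. Lemma~\ref{terms}(b) gives
$1\ne d^{-1}e\in N$.
\end{proof}

\begin{proposition}\label{noquotient}
If $E$ is countable, $P_0$-generated and term-complete, then $E^\sharp$ has no
non-trivial countable quotient.
\end{proposition}

\begin{proof}
Let $N$ be a proper normal subgroup of countable index. After replacing $N$ by
its preimage under a coordinatewise endomorphism, we may assume that $E\not\le N$.
Choose an image of $P_0$ in $E$ which is not contained in $N$, and let $S$ be its
normal closure in $E$. Since $S$ is the normal closure of a finite set, there is
a normal subgroup $M$ of $E$ which is maximal subject to $N\cap E\le M$ and
$S\not\le M$. Put $M_0=S\cap M$. The group $\bar S=S/M_0$ is non-trivial, and
both $S$ and $\bar S$ are $P_0$-generated and term-complete.

Consider the following normal subgroup of $E$:
$$
D=\{s\in S:\text{ some }u\in N\text{ has }u_n\in sM_0\text{ for almost all }n\}.
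$$
It contains $M_0$. The image of $N\cap S^\sharp$ in $\bar S^\sharp$ is a normal
subgroup of countable index, so $D\not\le M$ by Lemma~\ref{constant}. By
maximality $S\le DM$, and hence $D=S$.

Apply Lemma~\ref{stuck} to $S$ and $M_0$, obtaining $f:S^r\to S$ and $e\in S$.
Choose $x,s\in S^r$ such that $f(x)$ is congruent modulo $M_0$ to neither $e$ nor
$f(xs)$. Write $s_j=\prod_l[p_{jl},q_{jl}]$ in $S$. As $D=S$, there are
$u_{jl}\in N$ with $u_{jl,n}\in p_{jl}M_0$ for all $n$. Let $t$ be a term over
$S$ whose range contains $1$ and all the $q_{jl}$. For each $n$, refine $f$ by
substituting
$$
x_j\prod_l[u_{jl,n},t(z^{(jl)})]
$$
for its $j$th variable. Modulo $M_0$, this refinement takes the values $f(x)$ and
$f(xs)$. It therefore takes the value $e$.

As before, we get $e=f(xv_n)$ for all $n$, with $v\in N^r$.
Lemma~\ref{terms}(b) gives $f(x)^{-1}e\in N\cap S\le M_0$. This contradicts the
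choice of $x$.
\end{proof}

\begin{proposition}\label{admissible}
Every countable group $H$ containing $P_0$ has an injective localization of
cardinality $\lambda$.
\end{proposition}

\begin{proof}
If every homomorphism $P_0^\sharp\to H$ is trivial, put $P=P_0$. Otherwise let
$P\le H$ be the image of a non-trivial one. In the second case $P$ is countable,
$P_0$-generated and term-complete, so Proposition~\ref{noquotient} applies. In
both cases $P\ne1$ is perfect and every homomorphism $P^\sharp\to H$ is trivial.

Let $\psi:P^\omega_\Sigma\to H$ be a homomorphism. We claim that for each
$x\in P^\omega_\Sigma$ we have $\psi(x\restr\{n\})=1$ for almost all $n$. This
follows by a familiar commutator argument; compare \cite{Ber}. Since
$P^\omega_\Sigma$ is perfect, we may assume $x=[a,b]$. Let $J$ be the set of
exceptional $n$. For $I\subseteq J$ and $n\in J$, the elements $\psi(a\restr I)$
and $\psi(b\restr\{n\})$ commute exactly when $n\notin I$. So
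$I\mapsto\psi(a\restr I)$ is injective. As $H$ is countable, $J$ is finite.

It follows that $\psi(x\restr[k,\infty))$ is independent of $k$ for large $k$.
This eventual value defines a homomorphism $P^\sharp\to H$, which must be
trivial. Hence $\psi(g^{[k]})=1$ for large $k$. By Proposition~\ref{criterion},
$H^\B$ is local with respect to $P\to P^\B_\Sigma$. Apply Lemma~\ref{reduction}
to the inclusions $P\le H\le H^\B$.
\end{proof}

\section{Critical quotients}\label{critical}

\begin{definition}
A {\it critical quotient} of $H$ is a triple $(Q,N,R)$, where $Q$ is a finite
group, $N$ is a non-central normal subgroup of $Q$, and $R\trianglelefteq H$,
such that:
\begin{enumerate}
\item some homomorphism $H\to Q$ is non-trivial on $R$;
\item every such homomorphism is surjective and maps $R$ onto $N$.
\end{enumerate}
For a pro-$p$ group we use the same definition with continuous homomorphisms.
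\end{definition}

In a pro-$p$ group, all subgroups below are closed and all homomorphisms are
continuous. We write $V'$ and $V^{(j)}$ for derived subgroups and $\Phi(\Gamma)$
for the Frattini subgroup. The basic facts we need are in \cite[Chapter~1]{DDMS}.

\begin{lemma}\label{prop}
Let $\Gamma$ be an infinite finitely generated pro-$p$ group whose open subgroups
have finite abelianization and whose proper retracts are finite. Then $\Gamma$
has a critical quotient.
\end{lemma}

\begin{proof}
If $V$ is open and fully invariant, then so are the $V^{(j)}$, and they form a
base of neighbourhoods of $1$. The monoid $\End(\Gamma)$ is profinite. An
endomorphism which is surjective on $\Gamma/\Phi(\Gamma)$ is an automorphism, so
the non-surjective endomorphisms form a closed two-sided ideal $\cS$.

{\it Step 1. There are an open fully invariant $V\le\Phi(\Gamma)$ and an integer
$n$ such that every product of $n$ elements of $\cS$ maps $V$ into $V'$.}

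An idempotent $\varepsilon\in\cS$ has finite image, so it kills an open fully
invariant subgroup $W$. Any idempotent $\delta$ close enough to $\varepsilon$
satisfies $\delta(W)\le W'$. Then $\delta(W)=\delta^j(W)\le W^{(j)}$ for all $j$,
so $\delta$ kills $W$ as well. The idempotents of $\cS$ form a compact set. Hence
one open fully invariant $V\le\Phi(\Gamma)$ is killed by all of them.

Let $\bar\cS$ be the finite image of $\cS$ in $\End(\Gamma/V')$. Each idempotent
$\bar\sigma$ of $\bar\cS$ lifts to the idempotent $\lim_k\sigma^{k!}$ of $\cS$,
so it kills $V/V'$. Put $n=|\bar\cS|+1$. In a product of $n$ elements of
$\bar\cS$, two initial segments are equal, say $a=as$. Then $a=a\varepsilon$,
where $\varepsilon$ is an idempotent power of $s$. So the whole product kills
$V/V'$.

{\it Step 2. The choice of $Q$.}

Put $V_0=V$, and let $V_{i+1}$ be the normal subgroup generated by $V'$ and all
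$\sigma(V_i)$ with $\sigma\in\cS$. These subgroups are fully invariant, and
Step~1 gives
$$
V=V_0\ge V_1\ge\cdots\ge V_n=V'.
$$
The finite sets $\Hom(\Gamma,\Gamma/V^{(j)})$ have inverse limit $\End(\Gamma)$.
So we can fix $j$ with $2^j>n$ such that every homomorphism
$\Gamma\to\Gamma/V^{(j)}$ agrees modulo $V'$ with an endomorphism of $\Gamma$.

We claim that $[V_i^{(j)},\Gamma]\not\le V_{i+1}^{(j)}$ for some $i<n$. Suppose
not. Put $U=V^{(j)}$ and $W=[U,\Gamma,\dots,\Gamma]$, with $n$ copies of
$\Gamma$. Then $W\le V_n^{(j)}=U'$. Since $U\le\gamma_{n+1}(\Gamma)$, we also
have
$$
U'\le[U,\gamma_{n+1}(\Gamma)]\le[W,\Gamma].
$$
Thus $W=[W,\Gamma]$, which in a pro-$p$ group forces $W=1$. Then the open
subgroup $U'$ is trivial, although $\Gamma$ is infinite. This proves the claim.
For such an $i$ put
$$
B=V_{i+1}^{(j)},\qquad Q=\Gamma/B,\qquad R=V_i^{(j)},\qquad N=R/B .
$$

{\it Step 3. The triple is critical.}

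The subgroup $N$ is not central, and the projection $\Gamma\to Q$ is non-trivial
on $R$. Let $\varphi:\Gamma\to Q$ be any homomorphism. As $B\le V^{(j)}$, it
agrees modulo $V'$ with some $\sigma\in\End(\Gamma)$. If $\sigma\in\cS$, then
$\varphi(V_i)\le V_{i+1}/B$, so $\varphi(R)=1$.

Otherwise $\sigma$ is an automorphism. Then $\varphi$ is onto, because
$V'\le\Phi(\Gamma)$. Moreover $\varphi^{-1}(V_i/B)=\sigma^{-1}(V_i)=V_i$. Hence
$\varphi(V_i)=V_i/B$ and $\varphi(R)=N$.
\end{proof}

\begin{proposition}\label{critical-exists}
Let $H$ be finitely generated and not virtually indicable. If $H$ has a finite
quotient which is not nilpotent, or if its profinite completion is infinite, then
$H$ has a critical quotient.
\end{proposition}

\begin{proof}
Suppose first that there is a non-nilpotent finite quotient, and let $Q$ be one
of least order $k$. Put $R=\gamma_k(H)$ and $N=\gamma_k(Q)$. Then $N=[N,Q]\ne1$,
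so $N$ is not central. A surjection $H\to Q$ maps $R$ onto $N$. Any other
homomorphism $H\to Q$ has nilpotent image of order less than $k$, and so it kills
$R$.

Now suppose that all finite quotients are nilpotent and that the profinite
completion is infinite. It is the product of the pro-$p$ completions, for the
finitely many primes $p$ dividing $|H/H'|$. So one of these, say $\Gamma$, is
infinite. Its open subgroups have finite abelianization, because the subgroups of
finite index in $H$ do.

Choose an infinite retract $\Gamma_0$ of $\Gamma$ with the least number of
generators. A proper retract of $\Gamma_0$ has a smaller Frattini quotient, so it
is finite. Lemma~\ref{prop} gives a critical quotient $(Q,N,R_0)$ of $\Gamma_0$.
Let $W$ be the intersection of the kernels of the finitely many homomorphisms
$\Gamma\to Q$, and let $R_1$ be the normal subgroup of $\Gamma$ generated by
$R_0$ and $W$. Restriction to $\Gamma_0$, together with the retraction, shows
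that $(Q,N,R_1)$ is a critical quotient of $\Gamma$.

Since $R_1$ is open, its preimage $R$ in $H$ has dense image in $R_1$. Every
homomorphism from $H$ to the $p$-group $Q$ extends to $\Gamma$. Hence $(Q,N,R)$
is a critical quotient of $H$.
\end{proof}

\section{A rigid amalgam}\label{amalgam}

Fix a finite group $Q$ of order $m$ and a non-central normal subgroup $N$. Put
$$
C=C_Q(N),\qquad A=Q/C\ne1,\qquad Z=N\cap C .
$$
Let $F$ be the free group on a countably infinite set of {\it letters}, and let
$$
G_0=Q*_C(C\times F),\qquad\Lambda_0=G_0/C=A*F .
$$
Bars denote images modulo $C$. Let $L_0$ be the kernel of the map $G_0\to Q/N$
which kills $F$. Then $L_0$ centralizes $C$, and $L_0\cap C=Z$.

Call $v\in\bar L_0$ {\it primitive} if it generates an infinite cyclic free
factor of $\Lambda_0$. For instance, $wx$ is primitive if $w\in\bar L_0$ and the
letter $x$ does not occur in $w$. Choose $U\subseteq L_0$ so that the groups
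$\langle\bar u\rangle$, $u\in U$, represent exactly once each
$\Lambda_0$-conjugacy class of subgroups generated by a primitive element. We
impose one condition on this choice. For each $c\in Z$ pick two letters
$x_c,y_c$, all distinct, and require that
\begin{equation}\label{lifts}
x_c,\quad y_c,\quad cx_cy_c\ \in U .
\end{equation}
This is possible because exponent sums distinguish the corresponding classes.

Choose distinct primes $q_u$ $(u\in U)$ which do not divide $m$. Let $D_u$ be a
copy of the additive group of $\D_{mq_u}$, with the ring identity identified with
$u$. Let $G$ be obtained from $G_0$ by amalgamating $C\times D_u$ along
$C\times\langle u\rangle$, for every $u\in U$. Then $|G|=\lambda$. The quotient
$\Lambda=G/C$ is obtained from $\Lambda_0$ by amalgamating each $D_u$ along
$\langle\bar u\rangle$.

Let $L$ be the kernel of the map $G\to Q/N$ which kills $F$ and all the $D_u$.
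Then $G=QL$, $Q\cap L=N$, and $L$ centralizes $C$. The group $L$ is generated by
$L_0$ and the $Q$-conjugates of the $D_u$.

The normal closure of the $D_u$ contains $Z$, by (\ref{lifts}). It therefore
contains every element of $L_0$ with primitive image, and so it equals $L$. Thus
$L$ is generated by $m$-divisible subgroups, and
\begin{equation}\label{nomaps}
\text{every homomorphism from $L$ to a group of order dividing $m$ is trivial.}
\end{equation}

The Bass--Serre tree of $\Lambda$ is bipartite. Its {\it central} vertices have
stabilizers conjugate to $\Lambda_0$. Its {\it abelian vertices of type $u$} have
stabilizers conjugate to $D_u$. A cyclic free factor of $\Lambda_0$ is the
normalizer of each of its non-trivial subgroups. So distinct edges at a central
vertex have stabilizers which intersect trivially, and
\begin{equation}\label{onevertex}
\text{a non-trivial element of $\Lambda$ fixes at most one abelian vertex.}
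\end{equation}
For primitive $v$, let $D(v)$ be the stabilizer of the abelian vertex fixed by
$v$. The {\it type} of $v$ is the type of that vertex.

\begin{lemma}\label{subgroups}
\begin{itemize}
\item[{\rm (a)}] Every finite subgroup of $G$ is conjugate into $Q$. The
centralizer in $\Lambda$ of a non-trivial element of $A$ lies in $A$. Moreover
$C_G(L)=C$.
\item[{\rm (b)}] Every infinite finitely generated subgroup of $G$ is virtually
indicable.
\end{itemize}
\end{lemma}

\begin{proof}
(a) A non-trivial finite subgroup of $\Lambda$ fixes a central vertex and no
edge. This reduces the first two assertions to standard facts about $A*F$. Two
distinct letters have exactly one common fixed vertex. An element of $\Lambda$
centralizing both therefore lies in $\Lambda_0$, and is trivial. Hence
$C_G(L)=C$.

(b) It is enough to treat an infinite finitely generated $\Delta\le\Lambda$. It
lies in the amalgam $\Lambda_1$ of $\Lambda_0$ with finitely many finitely
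generated subgroups $D_u^0\le D_u$, where $u\in D_u^0$. Choose homomorphisms
$D_u^0\to\Z$ with $u\mapsto n_u>0$, and let $n=\prod n_u$. Each element of the
diagonal copy of $A$ in $A\wr\Z/n$ is an $n$th power. So the retraction
$\Lambda_0\to A$ extends to $\Lambda_1\to A\wr\Z/n$. The kernel is torsion-free,
and meets $\Delta$ in a subgroup $\Delta_0$ of finite index.

The finitely generated group $\Delta_0\ne1$ is the fundamental group of a finite
graph of groups with cyclic edge groups, whose vertex groups are free or
torsion-free abelian. If the graph is not a tree, then $\Delta_0$ maps onto $\Z$.
If it is a tree, then $H_1(\Delta_0;\Q)$ is the cokernel of a map
$\bigoplus_eH_1(\Delta_e;\Q)\to\bigoplus_vH_1(\Delta_v;\Q)$. The vertices and
edges with non-trivial groups form a non-empty forest, which has more vertices
than edges. Each of these vertices contributes dimension at least one, and each
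edge contributes dimension one. So $H_1(\Delta_0;\Q)\ne0$, and again $\Delta_0$
maps onto $\Z$.
\end{proof}

\begin{lemma}\label{rigid}
Every non-trivial homomorphism $L\to G$ is conjugation by an element of $G$.
\end{lemma}

\begin{proof}
We first show that a non-trivial homomorphism $\theta:\bar L\to\Lambda$ is a
conjugation.

{\it Step 1. For primitive $v$, the group $\theta(D(v))$ lies in a conjugate of
$D(v)$. It is trivial if $\theta(v)=1$.}

Let $v$ have type $u$, and suppose that the image is non-trivial. It is abelian
and divisible by $mq_u$, so its elements have translation length zero. By
(\ref{onevertex}), the fixed tree of a non-trivial element either is a single
vertex or contains exactly one abelian vertex. The image preserves this tree, and
so it fixes a vertex. Now $\Lambda_0$ has no non-trivial $m$-divisible abelian
subgroup, and $D_{u'}$ has no non-trivial $q_u$-divisible subgroup for $u'\ne u$.
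Thus the vertex has type $u$. The last assertion follows from Lemma~\ref{ering}.

{\it Step 2. No letter is killed.}

By Step~1 and (\ref{onevertex}), if primitive elements of different types have
the same image, then this image is trivial. Suppose that $\theta(x)=1$ for a
letter $x$. For any other letter $y$ we get $\theta(y)=\theta(xy)$, so
$\theta(y)=1$. Given $w\in\bar L_0$, take two letters $y,z$ not occurring in $w$.
Then $\theta(w)=\theta(wy)=\theta(wz)$, so $\theta(w)=1$. By Step~1, $\theta$ is
trivial, contrary to assumption.

{\it Step 3. After a conjugation, $\theta(F)\le\Lambda_0$.}

For distinct letters $x,y$, the elements $\theta(x)$, $\theta(y)$ and
$\theta(xy)$ are elliptic. So $\theta(x)$ and $\theta(y)$ have a common fixed
vertex. They fix no common abelian vertex, so this vertex is central and unique.
Considering three letters at a time shows that it is independent of $x$ and $y$.
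We may assume that it is the vertex $o$ with stabilizer $\Lambda_0$.

If $v$ is primitive and $1\ne\theta(v)\in\Lambda_0$, then the abelian vertex
fixed by $\theta(v)$ is adjacent to $o$. Hence
\begin{equation}\label{power}
\begin{gathered}
\text{if $v$ is primitive and $\theta(v)\in\Lambda_0$,}\\
\text{then $\theta(v)$ is conjugate in $\Lambda_0$ to a power of $v$.}
\end{gathered}
\end{equation}

{\it Step 4. After a further conjugation, $\theta$ is the identity on $F$.}

Apply (\ref{power}) to $x$, $y$ and $xy$, and compare exponent sums. We find an
integer $k\ne0$ such that $\theta(x)$ is conjugate to $x^k$ for every letter $x$.
Fix $x$ and arrange that $\theta(x)=x^k$. Write
$\Lambda_0=\langle x\rangle*\Lambda_x$, where $\Lambda_x$ is generated by $A$ and
the other letters.

For a letter $y\ne x$, write $\theta(y)=x^iwx^j$, where $w$ begins and ends with
a syllable from $\Lambda_x$. By (\ref{power}) applied to $x^ny$, and the exponent
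sum in $y$, the element $x^{kn+i+j}w$ is conjugate to $(x^ny)^k$. For large $n$
both are cyclically reduced, so they have the same syllables up to a cyclic
permutation. This forces $k=\pm1$, $i+j=0$ and $w=y^k$. Thus $\theta(y)$ is a
conjugate of $y^k$ by a power of $x$.

Fix $y$ and conjugate by a power of $x$ so that also $\theta(y)=y^k$. For any
third letter $z$, the element $\theta(z)$ is a conjugate of $z^k$ both by a power
of $x$ and by a power of $y$. So $\theta(z)=z^k$. Finally,
$x^{-1}y^{-1}z^{-1}$ is not conjugate to a power of $xyz$, and hence $k=1$.

{\it Step 5. Now $\theta$ is the inclusion.}

Let $w\in\bar L_0$, and let $x,y,z$ be distinct letters not occurring in $w$. The
elements $wx$, $wxy$ and $wxz$ are primitive. So $\theta(wx)$ has a common fixed
vertex with each of $y$ and $z$. The only common fixed vertex of $y$ and $z$ is
$o$. Therefore $\theta(wx)$ fixes $o$, and $\theta(w)\in\Lambda_0$.

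Now choose $x$ occurring in neither $w$ nor $\theta(w)$. By (\ref{power}) and the
exponent sum in $x$, the elements $\theta(w)x$ and $wx$ are conjugate in
$\langle x\rangle*\Lambda_x$. Thus $\theta(w)=w$. By Step~1 and
(\ref{onevertex}), $\theta$ maps each $D(v)$ into itself. It fixes $v$, so it is
the identity on $D(v)$ by Lemma~\ref{ering}. This proves the assertion about
$\bar L$.

Finally let $\rho:L\to G$ be non-trivial. By (\ref{nomaps}), the composite
$\bar\rho:L\to\Lambda$ is non-trivial. If $\bar\rho$ did not kill the finite
central subgroup $Z$, its image would be conjugate into $A$ by
Lemma~\ref{subgroups}(a), against (\ref{nomaps}). So $\bar\rho$ factors through
$L/Z=\bar L$. After a conjugation we therefore have $\rho(l)=l\,c(l)$ with
$c(l)\in C$. Since $L$ centralizes $C$, the map $c$ is a homomorphism. It is
trivial by (\ref{nomaps}).
\end{proof}

\begin{proposition}\label{critical-large}
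Let $H$ be finitely generated and not virtually indicable. If $H$ has a critical
quotient $(Q,N,R)$, then $H$ has a localization of cardinality $\lambda$.
\end{proposition}

\begin{proof}
Construct $G$ and $L$ from $Q$ and $N$. By Lemma~\ref{subgroups}, every
homomorphism $H\to G$ has finite image, conjugate into $Q$. Consider the
homomorphisms which are non-trivial on $R$. Call two of them, $\varphi$ and
$\psi$, equivalent if some $g\in G$ satisfies
\begin{equation}\label{equiv}
\varphi(h)\in\psi(h)^gC\quad(h\in H),\qquad
\varphi(r)=\psi(r)^g\quad(r\in R).
\end{equation}
There are finitely many classes, with representatives
$\varphi_1,\dots,\varphi_k:H\to Q$, where $k\ge1$. Each $\varphi_i$ is surjective
and maps $R$ onto $N$. Define
$$
f:H\to H/R\times G^k,\qquad f(h)=(hR,\varphi_1(h),\dots,\varphi_k(h)),
$$
and put $K=f(H)L^k$. Note that $f(h)\in L^k$ exactly when $h\in R$. We show that
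$G$ is local with respect to $f:H\to K$. Let $\varphi:H\to G$ be given.

{\it Existence.} If $\varphi(R)=1$, use the projection $K\to H/R$. Otherwise
(\ref{equiv}) holds for some $\psi=\varphi_i$ and some $g$. Put
$$
\theta\bigl(f(h)\,(l_1,\dots,l_k)\bigr)=\varphi(h)\,l_i^{\,g}.
$$
This is well defined by the second condition in (\ref{equiv}). It is a
homomorphism by the first condition, because $C$ centralizes $L$.

{\it Uniqueness.} Let $\theta:K\to G$ satisfy $\theta f=\varphi$. By
Lemma~\ref{rigid}, the restriction of $\theta$ to each factor of $L^k$ is trivial
or is a conjugation, with image $L$. The factors commute and $L$ is not abelian,
so at most one restriction is non-trivial. If all are trivial, then
$\varphi(R)=1$.

Suppose instead that $\theta$ is conjugation by $g$ on the $i$th factor. Then
$\varphi(r)=\varphi_i(r)^g$ for $r\in R$, so $\varphi(R)\ne1$. Also $\varphi(h)$
acts on $L$ as $\varphi_i(h)^g$ does. Since $C_G(L)=C$, condition (\ref{equiv})
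holds with $\psi=\varphi_i$. Thus $\varphi$ determines which case occurs, and it
determines $i$.

If $g'$ also satisfies (\ref{equiv}), then $t=g'g^{-1}$ centralizes $A$ modulo
$C$. So $t\in Q$ by Lemma~\ref{subgroups}(a). Moreover $t$ centralizes
$\varphi_i(R)=N$, so $t\in C$. Hence $g$ and $g'$ induce the same map on $L$, and
$\theta$ is determined by $\varphi$.

The extension of $\varphi_1$ has image $QL=G$. Apply Lemma~\ref{reduction} with
$P=H$, $\alpha$ the identity and $\beta=\varphi_1$.
\end{proof}

\section{Proof of the Main Theorem}\label{final}

Part (b) is Proposition~\ref{admissible}. For part (a), let $H$ be infinite and
finitely generated.

\medskip\noindent
{\it Case 1: $H$ is virtually indicable.} Apply Proposition~\ref{indicable}.

\medskip\noindent
{\it Case 2: $H$ is not virtually indicable and has infinite profinite
completion.} Then $H$ has a critical quotient by
Proposition~\ref{critical-exists}, and Proposition~\ref{critical-large} applies.

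\medskip\noindent
{\it Case 3: the profinite completion of $H$ is finite.} The intersection $P_0$
of all subgroups of finite index then has finite index itself. So $P_0$ is
infinite and finitely generated, and it has no proper subgroup of finite index.
Its abelianization is finitely generated and has no non-trivial finite quotient,
hence is trivial. Thus $P_0$ is admissible, and part (b) applies. \qed

\appendix

\section{The Boolean algebra $\B$}\label{appendix}

We prove Theorem~\ref{algebra}. We start with an algebra of subsets of a large
product. We predict the possible counterexamples to (B3), and destroy each of
them by declaring one cylinder to be zero.

Let $\cV$ be the set of functions $\cc\to\{0,1\}$, so that
$\cc^+\le|\cV|\le\lambda$. A {\it literal} at the coordinate $i<\lambda$ is a set
$\{s\in\cV^\lambda:s(i)(\xi)=\epsilon\}$, where $\xi<\cc$ and
$\epsilon\in\{0,1\}$. Let $\A$ be the closure of the set of literals under
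complements and unions of at most $\cc$ sets. Then $|\A|=\lambda$.

Call $a\subseteq\lambda$ {\it small} if $|a|\le\cc$. Every member of $\A$ depends
only on a small set of coordinates. For small $a$, let $\F(a)$ be the set of
finite Boolean combinations of literals at coordinates in $a$. It has at most
$\cc$ elements, and we identify it with the algebra of clopen subsets of the
compact space $\cV^a=\{0,1\}^{a\times\cc}$. For $p\in\cV^a$, let $[p]\in\A$ be
the set of all extensions of $p$.

\subsection*{Traps}

A {\it guess} is a triple $(a,p,\mu)$, where $a$ is small, $p$ maps a subset of
$a$ to $\cV$, and $\mu:\F(a)\to\A$ is a map. There are $\lambda$ guesses. Assign
to each of them, injectively, an element of $\lambda$, called its {\it mark}.

A {\it trap} $\alpha$ is a sequence of guesses $(a_n,p,\mu_n)$, $n<\omega$, with
the same $p$, such that:
\begin{itemize}
\item $a_n\subseteq a_{n+1}$ and $\mu_n\subseteq\mu_{n+1}$;
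\item the mark of the $n$th guess lies in $a_{n+1}$;
\item all values of $\mu_n$ depend only on the coordinates in $a_{n+1}$.
\end{itemize}
Put $a_\alpha=\bigcup a_n$, $p_\alpha=p$ and $\mu_\alpha=\bigcup\mu_n$. Let
$m_\alpha\subseteq a_\alpha$ be the countable set of marks.

A trap is determined by its sequence of marks. So a small set contains $m_\alpha$
for at most $\cc$ traps $\alpha$. Call a set {\it closed} if it contains
$a_\alpha$ whenever it contains $m_\alpha$. Closing off in $\omega_1$ steps shows
that every small set lies in a small closed set. Fix a small closed
$\bar a_\alpha\supseteq a_\alpha$ for each trap, and put
$N(\alpha)=\{\beta:m_\beta\subseteq\bar a_\alpha\}$. Then $|N(\alpha)|\le\cc$.

For $r\in\cV$, let $s_\alpha^r:\bar a_\alpha\to\cV$ extend $p_\alpha$ by the
constant value $r$. Relative to $(\alpha,r)$, call $e\in\F(a_\alpha)$ {\it heavy}
if $[s_\alpha^r]\subseteq\mu_\alpha(e)$. Call $t\in\cV^{a_\alpha}$ an {\it atom}
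if it has a clopen neighbourhood whose heavy clopen subsets are exactly those
containing $t$.

If there is an atom different from $s_\alpha^r\restr a_\alpha$, choose one and
call it $t_\alpha^r$. In this case let $\Psi_\alpha(r)$ be the countable set of
values of $t_\alpha^r$ on $m_\alpha$. Otherwise leave $t_\alpha^r$ undefined and
put $\Psi_\alpha(r)=\emptyset$.

\begin{lemma}\label{free}
There are $r_\alpha\in\cV$ such that $r_\alpha\notin\Psi_\beta(r_\beta)$ whenever
$\beta\in N(\alpha)$ and $\beta\ne\alpha$.
\end{lemma}

\begin{proof}
Since $\cc^{\aleph_0}=\cc$, the $\Delta$-system lemma \cite[II.1.6]{Kunen}
applies to families of $\cc^+$ countable sets. For each $\beta$ it gives a set
$W_\beta\subseteq\cV$ of size $\cc^+$ and a countable set $\Delta_\beta$ with
$\Psi_\beta(r)\cap\Psi_\beta(r')=\Delta_\beta$ for distinct $r,r'\in W_\beta$.

Write the set of traps as the union of a continuous increasing chain which starts
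at $\emptyset$, consists of sets closed under $\alpha\mapsto N(\alpha)$, and has
successive differences of size at most $\cc$. Well-order the traps compatibly
with this chain. For each $\beta$, at most $\cc$ traps $\alpha<\beta$ then
satisfy $\beta\in N(\alpha)$. Choose $r_\beta\in W_\beta$ recursively so that:
\begin{enumerate}
\item $r_\beta\notin\Delta_\gamma$ for all $\gamma\in N(\beta)$;
\item $r_\beta\notin\Psi_\gamma(r_\gamma)$ for all $\gamma\in N(\beta)$ with
$\gamma<\beta$;
\item $r_\alpha\notin\Psi_\beta(r_\beta)$ for all $\alpha<\beta$ with
$\beta\in N(\alpha)$.
\end{enumerate}
Each requirement excludes at most $\cc$ values. For the third, note that
$r_\alpha\notin\Delta_\beta$ by the first, so $r_\alpha\in\Psi_\beta(r)$ for at
most one $r\in W_\beta$.
\end{proof}

\subsection*{The algebra}

Put $s_\alpha=s_\alpha^{r_\alpha}$, and put $t_\alpha=t_\alpha^{r_\alpha}$ when
this is defined. A {\it condition} is a map from a small closed set to $\cV$
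which extends none of the $t_\alpha$. The empty map is a condition, and so is the
restriction of a condition to a closed set.

\begin{lemma}\label{conditions}
\begin{itemize}
\item[{\rm (a)}] Let $p$ be a condition, and let $a\supseteq\dom p$ be small and
closed. Any extension of $p$ to $a$ whose new values avoid a certain set of size
at most $\cc$ is a condition.
\item[{\rm (b)}] If $p_\alpha$ is a condition, then so is $s_\alpha$.
\end{itemize}
\end{lemma}

\begin{proof}
Suppose that a map extends both a condition $p$ and some $t_\beta$. Then
$m_\beta\not\subseteq\dom p$, since otherwise $a_\beta\subseteq\dom p$ and $p$
would extend $t_\beta$. So one of the new values lies in $\Psi_\beta(r_\beta)$.

For (a), it is therefore enough to avoid the sets $\Psi_\beta(r_\beta)$ with
$m_\beta\subseteq a$. For (b), suppose that $s_\alpha$ extends $t_\beta$. Then
$\beta\in N(\alpha)$, and $\beta\ne\alpha$ by the choice of $t_\alpha$. The
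observation above gives $r_\alpha\in\Psi_\beta(r_\beta)$, which contradicts
Lemma~\ref{free}.
\end{proof}

Call $b\in\A$ {\it null} if there is no condition $p$ with $[p]\subseteq b$. By
Lemma~\ref{conditions}(a), given at most $\cc$ members of $\A$, any condition
extends to a condition $p'$ such that $[p']$ is contained in or disjoint from
each of them. Hence the null sets form a proper ideal, closed under unions of at
most $\cc$ sets. Let $\B$ be the quotient of $\A$ by this ideal. We use the same
notation for a set and its class.

The quotient map preserves joins of size at most $\cc$, and (B1) and (B2) hold.
Lemma~\ref{conditions}(a), applied to the empty condition, shows that literals at
different coordinates remain different in $\B$. So $|\B|=\lambda$. Each
$[t_\alpha]$ is null.

\subsection*{Verification of (B3)}

Let $\nu$ be a support function. Say that $b$ is {\it light at $c$} if
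$\nu(b)\wedge c=0$.

\medskip
{\it Step 1. A disjoint join of at most $\cc$ elements which are light at $c$ is
light at~$c$.}

Index the elements $b_x$ by a subset of the Cantor set $\{0,1\}^\omega$, and let
$b_X$ be the join of those with index in $X$. Suppose that the full join $b$ is
not light. Choose a non-zero $c'\le c\wedge\nu(b)$ which decides $\nu(b_X)$ for
all basic clopen sets $X$. By (S1) there are basic clopen sets $X_n$, decreasing
to a point $x$, with $c'\le\nu(b_{X_n})$. As $b_{\{x\}}$ is light, (S1) gives
$c'\le\nu(b_{X_n\setminus\{x\}})$ for all $n$. This contradicts (S2).

\medskip
{\it Step 2. Let $a$ be small and $e\in\F(a)$, and suppose that all members of
$\F(a)$ contained in $e$ are light at $c$. If $l_\eta$ $(\eta<\xi\le\cc)$ are
literals in $\F(a)$, then $e\cap\bigcap_{\eta<\xi}l_\eta$ is light at $c$.}

Use induction on $\xi$, for all such $e$ at once. There is a disjoint
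decomposition
\begin{equation}\label{decomp}
e=\Bigl(e\cap\bigcap_{\eta<\xi}l_\eta\Bigr)\ \cup\
\bigcup_{\eta<\xi}\Bigl((e\setminus l_\eta)\cap\bigcap_{\zeta<\eta}l_\zeta\Bigr).
\end{equation}
The last union is light by induction and Step~1, and $e$ is light. Now apply
(S1).

\medskip
{\it Step 3. $\nu(l)\le l$ for every literal $l$.}

Otherwise there is a condition $p$, whose domain contains the coordinate of $l$,
with $[p]\le\nu(l)\wedge\neg l$ in $\B$. For each finite Boolean combination $e$
of literals choose a representative $\mu(e)\in\A$ of $\nu(e)$. Starting from
$a_0=\dom p$, construct a trap $\alpha$ with $p_\alpha=p$ and
$\mu_n=\mu\restr\F(a_n)$. By Lemma~\ref{conditions}(b), $c=[s_\alpha]$ is
non-zero in $\B$.

The values of $\mu_\alpha$ depend only on $a_\alpha$. So each $e\in\F(a_\alpha)$
is either light at $c$, or heavy relative to $(\alpha,r_\alpha)$, in which case
$c\le\nu(e)$. In particular $l$ is heavy.

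There is no infinite family of pairwise disjoint heavy sets $e_n$. Indeed, put
$b_k=\bigvee_{n\ge k}e_n$, and choose a non-zero $c'\le c$ deciding all
$\nu(b_k)$. By (S1) we would have $c'\le\nu(b_k)$ for infinitely many $k$,
against (S2). It follows that $l$ contains a heavy set $e_0$ which has no two
disjoint heavy subsets. By (S1), every finite clopen partition of $e_0$ has
exactly one heavy piece. So the heavy subsets of $e_0$ form an ultrafilter, and
by compactness they determine an atom in $l$. This atom differs from
$s_\alpha\restr a_\alpha$, because $[p]$ is disjoint from $l$. Therefore
$t_\alpha$ is defined.

Let $e$ be a neighbourhood witnessing that $t_\alpha$ is an atom; in particular
$e$ is heavy. Let $l_\eta$ $(\eta<\cc)$ list the literals in $\F(a_\alpha)$ which
contain $t_\alpha$. In (\ref{decomp}), the first piece is now the null set
$[t_\alpha]$. The other pieces are light at $c$ by Step~2, applied to
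$e\setminus l_\eta$. By Step~1, $e$ is light at $c$. This is a contradiction.

\medskip
{\it Step 4. $\nu(b)\le b$ for every $b\in\B$.}

Let $\B_0$ be the set of all $d\in\B$ such that every support function $\nu$
satisfies $\nu(d)\le d$ and $\nu(\neg d)\le\neg d$. It contains the literals by
Step~3, and it is closed under complements. If $\nu$ is a support function, then
so is $\nu(b\wedge\cdot)$. Hence $\nu(b)\le d$ whenever $b\le d\in\B_0$.

Let $d$ be the meet of at most $\cc$ elements $d_\xi\in\B_0$. Then
$\nu(d)\le d_\xi$ for all $\xi$, so $\nu(d)\le d$. Moreover $\neg d$ is a
disjoint join of elements $b_\xi\le\neg d_\xi$, each of which is light at $d$.
Step~1 gives $\nu(\neg d)\le\neg d$. Thus $\B_0$ is closed under meets of size at
most $\cc$, and so $\B_0=\B$. This proves (B3), and with it
Theorem~\ref{algebra}. \qed

\end{document}
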